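\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title{Fixation of the zero-temperature Ising model\\ on periodic graphs is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The zero-temperature stochastic Ising model, started from independent spins, is of type $\cF$, $\cI$ or $\cM$ according to whether all, none or only some of the spins eventually stop flipping. On one-dimensional periodic graphs the type can be computed, and type $\cI$ is characterized by the absence of finite stable sets. We show that both statements fail in every dimension $d\geq2$. No algorithm distinguishes type $\cF$ from type $\cM$, and for $d\geq3$ this is already the case for nearest neighbor ferromagnets on $\Z^d$ with periodic couplings. Furthermore, there are periodic graphs without finite stable sets on which a positive fraction of the spins of each sign never flips.
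\end{abstract}

\section{Introduction}

The zero-temperature stochastic Ising model describes a magnet that is suddenly cooled from a very high temperature. The spins start out independent, and each of them repeatedly aligns itself with the majority of its neighbors, tossing a coin in case of a tie. The most basic question is whether the spins settle down. Nanda, Newman and Stein \cite{NNS} proved that they do when ties are impossible, and that on the square lattice, from a symmetric start, every spin flips infinitely often. Gandolfi, Newman and Stein \cite{GNS} found models where both kinds of spins occur, and introduced the classification into types $\cF$, $\cI$ and $\cM$.

The type has since been determined for a number of lattices, and one would like to read it off from the graph. In dimension one this was recently achieved by De Santis \cite{DS}. He gave an algorithm that computes the type of a periodic graph, and showed that type $\cI$ occurs at the symmetric density precisely when the graph has no finite stable set. For a class of planar graphs, a criterion of the same kind is due to De Santis and Lelli \cite{DL}. This leaves two questions about periodic graphs in higher dimensions. Can the type be computed? Does the absence of finite stable sets force type $\cI$? We answer both in the negative.

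The idea behind the first answer is the following. We attach a ladder to each cell of the plane and call the cell excited if the two rails end up with opposite spins. An excited ladder collapses unless a certain linear form in the nearby spins vanishes. The form is chosen so that it vanishes only when the cell holds a tile that fits its neighbors, and when the neighbors needed to continue the tiling are excited too. An excited cell therefore certifies that a rectangle has been tiled. Only one vertex in each cell can be permanently tied, and this happens exactly when the cell is excited. The dynamics never has to carry out a computation: if a tiled rectangle exists, then the random initial state contains it somewhere.

\subsection{Definition of the model}

A \emph{periodic graph} in dimension $d$ is a connected, locally finite simple graph on $\Z^d\times F$, with $F$ finite, that is invariant under translations of the first coordinate. Each edge $\{u,v\}$ carries a positive integer coupling $J_{uv}$, and the couplings are translation invariant as well. An example is the lattice $\Z^d$ with couplings that are invariant under $N\Z^d$ for some $N$. A periodic graph is described by a finite amount of data and can thus be the input of an algorithm. We speak of \emph{unit couplings} when $J\equiv1$.

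Fix $p\in(0,1)$ and let the initial spins $\sigma_v(0)\in\{-1,+1\}$ be independent, with $\Prob(\sigma_v(0)=+1)=p$. The \emph{field} at $v$ is
\[
H_v(t)=\sum_{u\sim v}J_{uv}\,\sigma_u(t).
\]
Each vertex has its own independent rate 1 Poisson clock. When the clock rings, the spin is set to the sign of the field, or to the outcome of a fair coin toss if the field is zero. A vertex \emph{fixates} if its spin flips only finitely many times. The model is of type $\cF$ if almost surely all vertices fixate, of type $\cI$ if almost surely none does, and of type $\cM$ if almost surely there are vertices of both kinds.

A graph with unit couplings has the \emph{shrink property} if every finite nonempty set $S$ contains a vertex with at least half of its neighbors outside $S$. A set violating this condition is called stable. If it is monochromatic at time 0, then it stays so forever, so the shrink property is necessary for type $\cI$.

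\subsection{Results}

Our main result is that the classification problem has no algorithmic solution beyond dimension one.

\begin{theorem}\label{th:unit}
Let $d\geq2$ and $p\in(0,1)$. No algorithm determines the type of a given periodic graph in dimension $d$ with unit couplings. This remains true if the graph is known to be of type $\cF$ or of type $\cM$.
\end{theorem}

The graphs used in the proof have large degrees. If the couplings are allowed to vary, then the ordinary cubic lattice suffices.

\begin{theorem}\label{th:lattice}
Let $d\geq3$ and $p\in(0,1)$. No algorithm determines the type of the nearest neighbor model on $\Z^d$ with given periodic positive integer couplings. This remains true if the model is known to be of type $\cF$ or of type $\cM$.
\end{theorem}

In the families that we construct, every model of type $\cM$ has a finite certificate. Hence, if ZFC is consistent, there is a periodic ferromagnet on $\Z^3$ that fixates, although this cannot be proved in ZFC. Otherwise one could decide the type by searching simultaneously for a certificate and for a proof.

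The last theorem shows that spins can freeze even when no finite set is able to hold them in place.

\begin{theorem}\label{th:shrink}
For every $d\geq2$ there is a periodic graph in dimension $d$ with unit couplings that has the shrink property and satisfies the following for all $p$ in a neighborhood of $1/2$. Almost surely, a positive density of the vertices have spin $+1$ at all times, and a positive density have spin $-1$ at all times. In particular, the model is not of type $\cI$.
\end{theorem}

Sections \ref{ss:open} and \ref{ss:ref} discuss open questions and earlier work. In Section \ref{sec:prel} we reduce the first two theorems to the construction of graphs with four simple properties. These constructions are carried out in Sections \ref{sec:unit} and \ref{sec:lattice}. Section \ref{sec:shrink} contains the proof of Theorem \ref{th:shrink} and can be read on its own.

\subsection{Extensions and further work}\label{ss:open}

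\noindent\textbf{The homogeneous lattice.} We do not determine the type of $\Z^d$ with unit couplings at $p=1/2$, which is open for $d\geq3$. This graph has the shrink property, and Theorem \ref{th:shrink} shows that a proof of type $\cI$ has to use more than that.\smallskip

\noindent\textbf{Planar graphs.} The proof of Theorem \ref{th:lattice} needs a third dimension to let wires pass each other. We do not know whether the type is computable for periodic couplings on $\Z^2$.\smallskip

\noindent\textbf{Type $\cI$.} Our undecidable families consist of models of types $\cF$ and $\cM$. It remains to find out whether type $\cI$ can be recognized by an algorithm.\smallskip

\noindent\textbf{Transitive graphs.} Our examples have several classes of vertices. It would be interesting to know whether Theorems \ref{th:unit} and \ref{th:shrink} hold for vertex-transitive graphs.

\subsection{Related work}\label{ss:ref}

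The closest earlier results are those of \cite{DS} and \cite{DL} described above. That the distinction between types $\cF$ and $\cM$ can be delicate is illustrated by two-dimensional slabs, where it depends on the thickness and the boundary condition \cite{DKNS}.

Boolean circuits were built from majority rules by Moore \cite{Moore}, who showed that predicting the dynamics from a given initial state is P-complete in three or more dimensions; see \cite{MR} for a recent result in two dimensions. Undecidability is known for ground state properties of periodic Ising models \cite{GWPN} and for the spectral gap of quantum spin systems \cite{CPW}, and tilings are a standard tool in that area. In our setting the initial state is random, the dynamics need not reach a ground state, and all couplings are ferromagnetic. The construction must therefore control every locally stable configuration.

From the literature we use the energy argument of \cite{NNS}, an undecidable problem on rectangular arrays \cite{GR}, and Post's description of the monotone self-dual Boolean functions \cite{Post}. The proof of Theorem \ref{th:shrink} borrows an idea from the firewall incubators of Brandt, Immorlica, Kamath and Kleinberg \cite{BIKK}: an initial excess of order $\sqrt k$ allows $k$ defenders to keep ahead of $k$ attackers.

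\section{Preliminaries}\label{sec:prel}

We begin with two general facts about the dynamics. We then encode a tiling problem by linear forms, and state what a graph has to do in order to enforce these forms.

\subsection{Ties and stable patterns}

Part (a) of the first lemma is due to Nanda, Newman and Stein \cite{NNS}. We include the short argument.

\begin{lemma}\label{le:fix}
On any periodic graph, the following hold almost surely.
\begin{enumerate}[(a)]
\item Every vertex whose field is nonzero in all spin configurations fixates.
\item For every finite set of vertices that fixate, there are arbitrarily large times at which all of them have their final spins and satisfy $\sigma_vH_v>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one edge from each translation class, and let $e(t)$ be the expected total coupling of those chosen edges whose endpoints disagree at time $t$. A flip at $v$ lowers the total coupling of the disagreeing edges at $v$ by $|H_v|$. Charge each change of an edge to the endpoint that caused it. Translation invariance then gives
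\[
e(0)-e(t)=\sum_{v\in\{0\}\times F}\E\Big[\sum_{s\leq t:\ v\text{ flips at }s}|H_v(s)|\Big].
\]
The left side is bounded in $t$, and nonzero fields are at least 1 in absolute value. This proves (a).

A vertex with $\sigma_vH_v\leq0$ flips at rate at least $1/2$. By the conditional Borel--Cantelli lemma, a vertex that fixates spends only a finite total time in this situation, which implies (b).
\end{proof}

A \emph{pattern} is an assignment of spins to a finite set of vertices. The \emph{margin} of a vertex in a pattern is its total coupling to neighbors that belong to the pattern and have its own spin, minus its total coupling to all other neighbors. The pattern is \emph{stable} if all margins are positive.

\begin{lemma}\label{le:pattern}
Consider a stable pattern and any infinite set of its translates. Almost surely, one of these translates is present at all times.
\end{lemma}

\begin{proof}
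Infinitely many of the translates are pairwise disjoint, so almost surely one of them is present at time 0. None of its vertices can be the first to flip.
\end{proof}

\subsection{Tiles and linear forms}

Let $u_1=e_1$, $u_2=e_2$, $u_3=-e_1$ and $u_4=-e_2$. A \emph{tile set} is a list of $n\geq3$ square tiles, repetitions allowed, where tile $i$ has the color $c_j(i)\in\{0,\dots,k\}$ on the side facing $u_j$, for some $k\geq1$. A \emph{patch} is a set $A\subseteq\Z^2$ of cells with a tile in each, such that touching sides have the same color, and a side has color 0 if and only if the cell behind it is outside $A$. The connected components of a patch are again patches. We call the tile set \emph{regular} if every connected patch is a product of two intervals, finite or infinite.

\begin{lemma}\label{le:tiles}
No algorithm decides whether a given regular tile set has a finite nonempty patch.
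\end{lemma}

\begin{proof}
Let $\Gamma$ be a finite alphabet, let $\#\notin\Gamma$, and let $\Theta$ be a set of $2\times2$ arrays over $\Gamma\cup\{\#\}$. A \emph{picture} is a nonempty finite rectangular array over $\Gamma$ which, when framed by the symbol $\#$, has all its $2\times2$ subarrays in $\Theta$. It is undecidable whether a picture exists. This is the emptiness problem for local picture languages; see \cite{GR}.

Take as tiles all $3\times3$ arrays over $\Gamma\cup\{\#\}$ such that the center is in $\Gamma$, all $2\times2$ subarrays are in $\Theta$, and the positions of the letters from $\Gamma$ form a product set. If there are no tiles, then there is no picture, and otherwise we may repeat a tile to get $n\geq3$. Side $j$ gets color 0 if the entry at offset $u_j$ from the center is $\#$. If not, its color is a positive integer that encodes the subarray obtained by deleting the opposite row or column. Adjacent arrays in a patch thus agree where they overlap.

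Suppose that $x$, $x+u$ and $x+v$ belong to a patch $A$, where $u$ and $v$ are perpendicular unit vectors. By the product condition, the array at $x$ has a letter from $\Gamma$ at offset $u+v$. The array at $x+u$ then has such a letter at offset $v$, so $x+u+v\in A$. A connected set that is closed under completing squares in this way is a product of intervals. Hence the tile set is regular.

The $3\times3$ windows of a framed picture form a finite patch. Conversely, consider a finite nonempty connected patch and frame the rectangular array of its center letters. By the agreement on overlaps and the product condition, each tile coincides with the corresponding window of the framed array. The center letters therefore form a picture.
\end{proof}

Fix a regular tile set and a dimension $d\geq2$. From now on the cells are the points of $\Z^d$, and patches live in planes parallel to $e_1$ and $e_2$. We introduce variables with values $\pm1$. Each cell $x$ has two \emph{outputs} $a_x,b_x$ and $n+1$ \emph{switches} $s_{x,0},\dots,s_{x,n}$. Each lattice edge $\{x,x+u_j\}$ has $2k$ further switches. Let $y_{x,j}\in\{-k,\dots,k\}$ be half the sum of the switches on this edge, and put $z_{x,j}=\frac12(a_{x+u_j}+b_{x+u_j})$.

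Set $B=2k+1$ and $L=B^8+10d$. For $1\leq i\leq n$, define
\[
\kappa(i)=\sum_{j=1}^4\Big(B^{j-1}c_j(i)+B^{j+3}\mathbf 1_{\{c_j(i)=0\}}\Big),\qquad w_i=L+\kappa(i),
\]
and let $w_0=w_1+\dots+w_n-2L$. Note that $w_0\geq L$. The form attached to the cell $x$ is
\begin{equation}\label{eq:h}
h_x=2E_x+\sum_{i=0}^nw_is_{x,i},\qquad\text{where}\quad E_x=\sum_{j=1}^4\big(B^{j-1}y_{x,j}+B^{j+3}z_{x,j}\big).
\end{equation}
It is a linear form in the switches and outputs with positive integer coefficients.

\begin{lemma}\label{le:form}
The value of $h_x$ is always even. Furthermore:
\begin{enumerate}[(a)]
\item Suppose that $h_x=0$ for every $x$ in $A=\{x:a_x\neq b_x\}$. Then the intersection of $A$ with each plane can be tiled as a patch.
\item Let $A$ be a patch, and put $(a_x,b_x)=(+1,-1)$ on $A$ and $(a_x,b_x)=(+1,+1)$ elsewhere. Then the switches can be set so that $h_x=0$ for all $x\in A$.
\end{enumerate}
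\end{lemma}

\begin{proof}
Write $r=s_{x,0}$ and $S=\{i\geq1:s_{x,i}=r\}$. The choice of $w_0$ gives
\[
\tfrac12h_x=E_x+r\Big(\sum_{i\in S}w_i-L\Big),
\]
which is an integer. We have $|E_x|<B^8<L$, while the last term has absolute value at least $L$ unless $|S|=1$. Hence $h_x=0$ if and only if $S=\{i\}$ for some $i$ and $E_x+r\kappa(i)=0$. The last expression is a combination of $B^0,\dots,B^7$ with integer coefficients of absolute value at most $2k<B$, so it vanishes only if all these coefficients do. That is, $h_x=0$ if and only if $S=\{i\}$ and
\begin{equation}\label{eq:digits}
y_{x,j}=-r\,c_j(i),\qquad z_{x,j}=-r\,\mathbf 1_{\{c_j(i)=0\}}\qquad(j=1,\dots,4).
\end{equation}

For (a), place this tile $i$ at $x\in A$. By \eqref{eq:digits}, side $j$ has color $|y_{x,j}|$, so touching sides match. It has color 0 exactly when $z_{x,j}\neq0$, that is, when $x+u_j\notin A$. For (b), set the switches on each side so that $y_{x,j}$ equals its color, take $r=-1$, and let $S$ consist of the tile at $x$.
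\end{proof}

\subsection{Implementing a tile set}

\begin{definition}\label{def:impl}
Consider a periodic graph in which every variable is the spin of some vertex and every cell $x$ has a further vertex $\pi_x$, called its \emph{probe}, these choices being compatible with translations. The graph \emph{implements} the tile set if the following hold.
\begin{enumerate}[\upshape(I1)]
\item Almost surely, all vertices other than the probes fixate, and $\pi_x$ fixates if and only if the final values of $a_x$ and $b_x$ agree.
\item Almost surely, the final values satisfy $h_x=0$ whenever $a_x\neq b_x$.
\item There is a stable pattern in which $a_0=b_0=+1$.
\item If there is a finite nonempty patch, then there is a stable pattern in which $a_x\neq b_x$ for some $x$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pr:reduction}
A graph that implements a regular tile set is of type $\cM$ if the tile set has a finite nonempty patch, and of type $\cF$ otherwise.
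\end{proposition}

\begin{proof}
Suppose that there is a finite nonempty patch. By (I4) and Lemma \ref{le:pattern}, almost surely some cell has $a_x\neq b_x$ at all times. By (I1), its probe does not fixate, while all vertices other than probes do.

Suppose next that there is no such patch, and let $A$ be the set of cells whose final outputs disagree. By (I2) and Lemma \ref{le:form}(a), the part of $A$ in each plane is a patch, so its components are products of intervals. By (I3) and Lemma \ref{le:pattern}, almost surely each of the countably many half-lines parallel to an axis contains a cell outside $A$. All components are hence finite, and it follows that $A$ is empty. By (I1), every vertex fixates.
\end{proof}

In view of Lemma \ref{le:tiles}, Theorems \ref{th:unit} and \ref{th:lattice} follow once we can compute, from any regular tile set, a graph of the required kind that implements it.

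\section{Unit couplings}\label{sec:unit}

Here we prove Theorem \ref{th:unit}. We first describe a periodic \emph{template}, which is a graph whose nodes $v$ have positive integer sizes $|v|$. Define $m$ by
\[
m+3=B^4+B^5+B^6+B^7.
\]
The template has three kinds of nodes.
\begin{itemize}
\item Each cell $x$ has a \emph{ladder} with nodes $\alpha_x^\ell$ and $\beta_x^\ell$ of size $\ell+2$, for $0\leq\ell\leq m$. The two nodes at level $\ell$ are adjacent to each other and form rung $\ell$. Moreover, $\alpha_x^{\ell-1}\sim\alpha_x^\ell$ and $\beta_x^{\ell-1}\sim\beta_x^\ell$ for $1\leq \ell\leq m$. The nodes $\alpha_x^m$ and $\beta_x^m$ are the \emph{carriers} of $a_x$ and $b_x$.
\item Each switch has a carrier of size 5. If $d>2$, we make the template connected by joining the carriers of $s_{x,0}$ and $s_{x+e_i,0}$ for $3\leq i\leq d$.
\item For each cell $x$ and each variable that occurs in $h_x$, there is a \emph{terminal} whose size is the coefficient of the variable. It is adjacent to the carrier of the variable and to both $\alpha_x^0$ and $\beta_x^0$.
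\end{itemize}
By \eqref{eq:h}, the terminals attached to $\alpha_x^m$ have total size $m+3$, and so do those attached to $\beta_x^m$. In the estimates below they play the role of a rung $m+1$.

The graph $G$ is obtained as follows. Replace each node $v$ by a class of $2|v|$ vertices, and join two classes completely when the nodes are adjacent. Give each class one extra vertex that is adjacent to all its members, with one exception: the classes of $\alpha_x^m$ and $\beta_x^m$ share a single extra vertex, which is the probe $\pi_x$. A variable is the spin of a chosen vertex in the class of its carrier. Clearly $G$ is a periodic graph that can be computed from the tile set.

\begin{lemma}\label{le:classes}
The graph $G$ satisfies {\upshape(I1)}. Almost surely, all vertices in the class of a node $v$ have the same final spin $\xi(v)$, and
\begin{equation}\label{eq:equil}
\xi(v)\sum_{u\sim v}|u|\,\xi(u)\geq0.
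\end{equation}
\end{lemma}

\begin{proof}
Each vertex in a class has odd degree, so it fixates by Lemma \ref{le:fix}(a). Vertices in the same class always have the same field. By Lemma \ref{le:fix}(b), they have the same final spin, and $\xi(v)\big(2\sum_{u\sim v}|u|\xi(u)+\varepsilon\big)>0$ for some $\varepsilon=\pm1$. This gives \eqref{eq:equil}.

An extra vertex that is not a probe eventually has unanimous neighbors and therefore fixates. A probe is adjacent to two classes of equal size. It fixates if they end up with the same spin. Otherwise it is tied forever and flips infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unit}]
It remains to check (I2)--(I4).

A terminal is adjacent to its carrier, which has size at least 5, and to two nodes of size 2. By \eqref{eq:equil}, it has the same final spin as its carrier. The terminals adjacent to $\alpha_x^0$ and $\beta_x^0$ thus contribute exactly $h_x$ to the sums in \eqref{eq:equil} at these two nodes.

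Suppose that rung $\ell\geq1$ disagrees while rung $\ell-1$ agrees. One of the nodes in rung $\ell$ is then opposite both to its partner and to the node below it. For this node, the left side of \eqref{eq:equil} is at most
\[
-(\ell+1)-(\ell+2)+(\ell+3)=-\ell<0,
\]
which is impossible. Hence, if $a_x\neq b_x$, then all rungs of $x$ disagree, including rung 0. If $h_x\neq0$, then $|h_x|\geq2$, and for the node of rung 0 that is opposite to $h_x$ the left side of \eqref{eq:equil} is at most $-2-2+3<0$. So $h_x=0$, and (I2) follows.

For (I3) and (I4), define margins for patterns in the template by using the sizes of the neighbors in place of couplings. A template margin of at least 1 gives a margin of at least $2-1>0$ in $G$, where the loss comes from the extra vertex. It thus suffices to find stable patterns in the template. We agree that, whenever a carrier belongs to a pattern, so do all its terminals, with the same spin. Such a terminal has margin at least $5-4$.

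The \emph{quiet} pattern of a cell gives spin $+1$ to both nodes of the rungs $1,\dots,m$. The nodes of rung 1 have margin $3+4-2$, and the higher nodes have all their neighbors in the pattern. This proves (I3).

Let $A$ be a finite nonempty patch. For $x\in A$, give spin $+1$ to all $\alpha_x^\ell$ and spin $-1$ to all $\beta_x^\ell$. Use the quiet pattern in the cells of the same plane that are adjacent to $A$ but outside it. Set the carriers of the switches that occur in the forms $h_x$, $x\in A$, according to Lemma \ref{le:form}(b). In a cell of $A$, a node of rung $\ell\geq1$ has margin $(\ell+1)+(\ell+3)-(\ell+2)>0$. The terminals adjacent to rung 0 all belong to the pattern and contribute $h_x=0$, so the nodes of this rung have margin $3-2$. The carrier of a switch agrees with all its neighbors, except possibly for the carriers in other planes that are joined to that of $s_{x,0}$. The latter has margin at least $w_0-10(d-2)>0$. The pattern is therefore stable, which proves (I4).
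\end{proof}

\section{The cubic lattice}\label{sec:lattice}

We now let $d\geq3$ and implement the tile set on $\Z^d$. Since the degrees are bounded, the form $h_x$ has to be evaluated by a circuit. The circuit is made to work in one direction only by letting the couplings decrease along it, and the ladder restores the strength of the signal.

Give each cell two more switches $s_x'$ and $s_x''$, and define
\[
f_x=\sgn(h_x+s_x'),\qquad g_x=\sgn(h_x+s_x'').
\]
Since $h_x$ is even, we have that
\begin{equation}\label{eq:fg}
f_x=g_x\ \text{ if }h_x\neq0,\qquad (f_x,g_x)=(s_x',s_x'')\ \text{ if }h_x=0.
\end{equation}
Both $f_x$ and $g_x$ are increasing and odd functions of the variables. Every such function $\phi$ with values $\pm1$ is a composition of three-input majorities \cite{Post}. Indeed, if $\phi$ has at most two arguments, then it equals one of them. Otherwise one can use induction and the identity
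\[
\phi(x,y,z,\dots)=\maj\big(\phi(x,x,z,\dots),\,\phi(x,y,y,\dots),\,\phi(z,y,z,\dots)\big).
\]

We can hence compute a periodic acyclic circuit of bounded depth with the following properties. Its sources are the switches and the outputs. Every other node has one or three incoming wires and takes the majority of their values. For each $x$, the circuit has final nodes with the values $f_x$ and $g_x$, as well as $d$ final nodes with the value $a_x$ and $d$ with the value $b_x$. By inserting copying nodes, we arrange that no node has more than two outgoing wires. The depth of a node is the length of the longest directed path leading to it. A wire that enters a node of depth $\ell$ is given the \emph{strength} $10^{-\ell}$.

Let $\lambda=10^{-D}$, where $D$ exceeds all depths, and choose $m$ with $2^{m-1}\lambda\geq1$. We complete the circuit to a network as follows.
\begin{itemize}
\item Each switch is joined to a private partner vertex by an edge with coupling 1.
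\item Each cell has a ladder with vertices $\alpha_x^\ell$ and $\beta_x^\ell$, for $1\leq\ell\leq m$. For $1\leq\ell<m$, the edges $\alpha_x^\ell\beta_x^\ell$, $\alpha_x^\ell\alpha_x^{\ell+1}$ and $\beta_x^\ell\beta_x^{\ell+1}$ have coupling $2^\ell\lambda$. The top vertices $\alpha_x^m$ and $\beta_x^m$ are the sources $a_x$ and $b_x$.
\item Wires of strength $\lambda$ lead from $f_x$ to $\alpha_x^1$, from $g_x$ to $\beta_x^1$, and from the $2d$ final copies of $a_x$ and $b_x$ to the probe $\pi_x$.
\end{itemize}

Modulo translations, the network is a finite graph with degrees at most $2d$, in which each wire is labeled by the difference between the cells of its endpoints. Since $d\geq3$, general position allows us to draw the wires in the $d$-dimensional torus as disjoint polygonal curves with these winding vectors, leaving each vertex in distinct coordinate directions. Passing to a fine grid, we obtain for some $N\geq3$ an $N\Z^d$-periodic embedding in $\Z^d$. Each ladder occupies a $2\times m$ rectangle, each switch and its partner occupy an edge, and the wires are internally disjoint lattice paths that avoid the rest of the network. Such an embedding can be found by exhaustive search.

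Along the path of a wire, choose rational couplings that strictly decrease in the direction of the wire, such that the first is at most twice the strength and the last equals the strength. The \emph{network field} of a vertex is the field computed from the edges of the network only.

\begin{lemma}\label{le:slave}
In any spin configuration, the network field is nonzero and has
\begin{enumerate}[(a)]
\item at an interior vertex of a wire, the sign of the preceding vertex;
\item at a circuit node that is not a source, the sign of the majority of its incoming neighbors;
\item at a switch, the sign of its partner, and vice versa;
\item at a top vertex of a ladder, the sign of the vertex below it.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the couplings decrease along the wire. At a node of depth $\ell$, the outgoing couplings add up to at most $4\cdot10^{-\ell-1}$. The incoming wires contribute at least $10^{-\ell}$ in absolute value if $\ell\geq1$, and a source has an edge with coupling at least 1 to the vertex named in (c) or (d).
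\end{proof}

It remains to give positive couplings to the other lattice edges and to exclude unwanted ties. Scale the network couplings so that they are integers, and extend them by 0 to all edges of $\Z^d$. Number the translation classes of edges that do not contain a probe by $1,\dots,R$. Multiply all couplings by $2^{R+1}$, and then add $2^c$ to the couplings in class $c$. All couplings are now positive integers, since the $2d$ edges at a probe belong to the network.

Consider a vertex that is not a probe. Its edges lie in distinct classes, and at most one of them contains a probe. The added terms therefore contribute a nonzero amount of absolute value less than $2^{R+1}$ to its field. This has three consequences. The field never vanishes, it has the sign of the network field whenever the latter is nonzero, and a positive margin in the network gives a positive margin in $\Z^d$.

\begin{proof}[Proof of Theorem \ref{th:lattice}]
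By Lemma \ref{le:fix}(a), all vertices other than the probes fixate. By Lemmas \ref{le:fix}(b) and \ref{le:slave} and induction along the circuit, the final spins of the wires and circuit nodes are the values computed from the final spins of the sources. The probe $\pi_x$ thus ends up with $d$ neighbors of spin $a_x$ and $d$ of spin $b_x$, all with the same coupling. This gives (I1).

In what follows we use the couplings before scaling, and regard the two vertices that precede $\alpha_x^1$ and $\beta_x^1$ on their wires as rung 0. Suppose that $a_x\neq b_x$ in the final state. By Lemma \ref{le:slave}(d), rung $m-1$ disagrees. If a rung $\ell$ with $1\leq\ell<m$ disagreed while rung $\ell-1$ agreed, then at one vertex of rung $\ell$ the product of the spin and the network field would be at most
\[
(-2^{\ell-1}-2^\ell+2^\ell)\lambda<0,
\]
contradicting Lemma \ref{le:fix}(b). Hence rung 0 disagrees, that is, $f_x\neq g_x$. By \eqref{eq:fg} we get $h_x=0$, which is (I2).

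The quiet pattern of a cell gives spin $+1$ to its whole ladder. Rung 1 has margin $(2+2-1)\lambda$, the top vertices have positive margin by Lemma \ref{le:slave}(d), and the remaining vertices have all their network neighbors in the pattern. This is (I3).

Finally, let $A$ be a finite nonempty patch. For $x\in A$, give spin $+1$ to all $\alpha_x^\ell$ and spin $-1$ to all $\beta_x^\ell$. Use the quiet pattern in the cells of the same plane that are adjacent to $A$ but outside it. Set the switches in the forms $h_x$, $x\in A$, according to Lemma \ref{le:form}(b), put $(s_x',s_x'')=(+1,-1)$, and let the partners agree with these switches. Add all circuit nodes and wires that lead to the ladders of $A$, with their computed values. By \eqref{eq:fg}, we have $(f_x,g_x)=(+1,-1)$ for $x\in A$. A vertex of rung $\ell$ in such a ladder, with $1\leq\ell<m$, thus has margin $(2^{\ell-1}+2^\ell-2^\ell)\lambda>0$. The quiet ladders are stable, and all other vertices of the pattern have positive margin by Lemma \ref{le:slave}. This proves (I4).
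\end{proof}

\section{Freezing without finite stable sets}\label{sec:shrink}

To prove Theorem \ref{th:shrink}, we construct a graph in which spins are held in place by infinite oriented paths. Let $d\geq2$, let $m$ be a large integer and put $k=dm$. (The letters $k$ and $m$ are unrelated to their earlier use.) A \emph{unit} consists of a top vertex, a bottom vertex and $k$ middle vertices, each of which is adjacent to the top and to the bottom. Place a \emph{block} of $m$ units at each $z\in\Z^d$, and join every top in the block $z$ to every bottom in the blocks $z+e_1,\dots,z+e_d$.

Give the bottoms, middles and tops in the block $z$ the heights $3\sum_iz_i$, $3\sum_iz_i+1$ and $3\sum_iz_i+2$, respectively. Every vertex then has exactly half of its neighbors strictly above it. A highest vertex of a finite set thus has at least half of its neighbors outside the set, so the graph has the shrink property.

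Let $T_v$ be the time of the first ring at $v$. For a set $W$ of vertices, write
\[
N_W^\pm(t)=\big|\{v\in W:\sigma_v(0)=\pm1,\ T_v>t\}\big|.
\]
Put $\lambda=a\sqrt k$, where $a\geq1$ will be chosen below. We call a unit with set of middles $M$ \emph{good} if its top and bottom both start with spin $+1$ and ring before time 1, and
\begin{equation}\label{eq:unit}
N_M^-(0)\leq\frac k2-6\lambda,\qquad\sup_{t\geq0}\big|N_M^-(t)-e^{-t}N_M^-(0)\big|\leq\lambda.
\end{equation}
We call a block \emph{good} if it contains more than $2\lambda$ good units, and both the set $W$ of its tops and the set $W$ of its bottoms satisfy
\begin{equation}\label{eq:block}
N_W^+(t)\geq\frac m2e^{-t}-\frac\lambda d\qquad\text{for all }t\geq0.
\end{equation}
Different blocks are good independently of each other.

\begin{lemma}\label{le:good}
For every $\delta>0$ there are $a$ and $m$ such that, for all $p$ in a neighborhood of $1/2$, a block is good with probability greater than $1-\delta$.
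\end{lemma}

\begin{proof}
The probability is a polynomial in $p$, so it suffices to consider $p=1/2$. We use the Dvoretzky--Kiefer--Wolfowitz inequality in the form given in \cite{Massart}: for i.i.d.\ real random variables $X_1,\dots,X_n$ and $x>0$,
\[
\Prob\Big(\sup_t\big||\{i:X_i>t\}|-n\Prob(X_1>t)\big|>x\Big)\leq2e^{-2x^2/n}.
\]
Applied to the variables $T_v\mathbf 1_{\{\sigma_v(0)=+1\}}$, $v\in W$, it shows that \eqref{eq:block} fails with probability at most $2e^{-2a^2/d}$. Fix $a$ so that this is less than $\delta/4$.

By the central limit theorem, the first condition in \eqref{eq:unit} has probability bounded away from 0 as $m\to\infty$. Given any initial spins that satisfy it, the second one fails with probability at most $2e^{-4a^2}<1/2$. The units are thus good independently, with probability bounded away from 0. Since $\lambda=O(\sqrt m)$, a block contains more than $2\lambda$ good units with probability tending to 1.
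\end{proof}

Say that $z\in\Z^d$ is \emph{open} if the blocks at $z$ and at its $2d$ neighbors are good.

\begin{lemma}\label{le:path}
Almost surely, the following holds for every sequence $(z_n)_{n\in\Z}$ of open sites with $z_{n+1}-z_n\in\{e_1,\dots,e_d\}$ for all $n$. The tops and bottoms of the good units in the blocks $z_n$ never flip.
\end{lemma}

\begin{proof}
Let $U$ be the set of these tops and bottoms. Consider a ring at time $t$ at a top $v\in U$ in the block $z_n$, and assume that no vertex of $U$ in the blocks $z_{n-1},z_n,z_{n+1}$ has flipped before time $t$. Let $M$ be the set of middles adjacent to $v$. Both neighbors of each of them have had spin $+1$ so far, so exactly $N_M^-(t)$ of them have spin $-1$.

By \eqref{eq:block}, at least $\frac k2e^{-t}-\lambda$ of the $k$ neighbors above $v$ started with spin $+1$ and have not yet rung. If $t\leq1$, then \eqref{eq:unit} gives
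\[
N_M^-(t)\leq\frac k2e^{-t}-\Big(\frac6e-1\Big)\lambda<\frac k2e^{-t}-\lambda.
\]
If $t>1$, then $N_M^-(t)\leq\frac k2e^{-t}+\lambda$. In this case, the bottoms of the good units in the block $z_{n+1}$ have already rung, so they provide more than $2\lambda$ additional neighbors with spin $+1$. In both cases more than $k$ of the $2k$ neighbors of $v$ have spin $+1$, and $v$ does not flip. The same argument applies to bottoms.

A flip in $U$ must therefore be preceded by another flip in $U$, in the same or an adjacent block. Iterating, we would get an infinite sequence of rings at decreasing times, where each vertex is one of at most $C$ possibilities given the previous one, with $C=C(d,m)$. The expected number of such sequences of length $n$ that start at a given vertex before time $t$ is at most $(Ct)^n/n!$. Almost surely there is no infinite one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shrink}]
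The open sites form a finitely dependent random field, whose range does not depend on $a$ or $m$. By Lemma \ref{le:good}, its density can be made arbitrarily close to 1 for all $p$ in a neighborhood of $1/2$. By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, it then dominates independent site percolation with any prescribed density less than 1. Oriented site percolation on $\Z^d$, $d\geq2$, is supercritical at high density. Hence, with positive probability, the origin lies on a path as in Lemma \ref{le:path}.

On this event, some vertex in the block at the origin has spin $+1$ at all times. By the ergodic theorem, such vertices almost surely have positive density. Exchanging the two spins and replacing $p$ by $1-p$ gives the same conclusion for the spin $-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIKK} C. Brandt, N. Immorlica, G. Kamath and R. Kleinberg, An analysis of one-dimensional Schelling segregation, \emph{Proc. 44th ACM Symposium on Theory of Computing} (2012), 789--804.

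\bibitem{CPW} T. Cubitt, D. Perez-Garcia and M. Wolf, Undecidability of the spectral gap, \emph{Nature} \textbf{528} (2015), 207--211.

\bibitem{DKNS} M. Damron, H. Kogan, C. M. Newman and V. Sidoravicius, Fixation for coarsening dynamics in 2D slabs, \emph{Electron. J. Probab.} \textbf{18} (2013).

\bibitem{DS} E. De Santis, Zero-temperature stochastic Ising model on one-dimensional quasi-transitive graphs, arXiv:2607.08330 (2026).

\bibitem{DL} E. De Santis and L. Lelli, Zero-temperature stochastic Ising model on planar quasi-transitive graphs, \emph{J. Stat. Phys.} \textbf{190} (2023).

\bibitem{GNS} A. Gandolfi, C. M. Newman and D. L. Stein, Zero-temperature dynamics of $\pm J$ spin glasses and related models, \emph{Comm. Math. Phys.} \textbf{214} (2000), 373--387.

\bibitem{GR} D. Giammarresi and A. Restivo, Two-dimensional languages, in \emph{Handbook of Formal Languages}, Vol. 3, Springer (1997), 215--267.

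\bibitem{GWPN} M. Gu, C. Weedbrook, A. Perales and M. A. Nielsen, More really is different, \emph{Physica D} \textbf{238} (2009), 835--839.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by product measures, \emph{Ann. Probab.} \textbf{25} (1997), 71--95.

\bibitem{Massart} P. Massart, The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality, \emph{Ann. Probab.} \textbf{18} (1990), 1269--1283.

\bibitem{MR} P. Montealegre and M. R\'ios-Wilson, The two-dimensional majority rule is P-complete, arXiv:2610.04311 (2026).

\bibitem{Moore} C. Moore, Majority-vote cellular automata, Ising dynamics, and P-completeness, \emph{J. Stat. Phys.} \textbf{88} (1997), 795--805.

\bibitem{NNS} S. Nanda, C. M. Newman and D. L. Stein, Dynamics of Ising spin systems at zero temperature, in \emph{On Dobrushin's Way}, Amer. Math. Soc. Transl. Ser. 2, \textbf{198} (2000), 183--194.

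\bibitem{Post} E. L. Post, \emph{The Two-Valued Iterative Systems of Mathematical Logic}, Princeton University Press (1941).

\end{thebibliography}

\end{document}
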